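\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\bd}{\bar\partial}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\avg}{avg}
\newcommand{\loctitle}[1]{\par\medskip\noindent\textit{#1}\nopagebreak\par\smallskip}

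\title[Parallel transport for measurable Beltrami forms]{Limits of similarity surfaces and of their parallel transport for measurable Beltrami forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Averaging a Beltrami form $\mu$ on the cells of a fine square grid produces a similarity surface, hence a meromorphic connection on $\C$.
Chéritat and Tahar proved that the associated parallel transport converges when $\mu$ is $C^2$ with compact support.
We remove the assumption on the support and find the condition that replaces smoothness.
First, for every measurable $\mu$, the connections pulled back to the source converge as distributions.
Second, if one averages $\ell=\log\frac{1+\mu}{1-\mu}$, the parallel transport converges along a class of paths that we call tame if and only if $\de_x\de_y\ell$ is the divergence of a continuous vector field.
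If one averages $\mu$ itself, the same equivalence holds for Hölder forms of exponent greater than $1/3$, and fails at exponent $1/3$.
In particular the convergence theorem of Chéritat and Tahar extends to all $C^1$ forms. It does not extend to Lipschitz forms.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A Beltrami form that is constant on the cells of a square grid can be straightened by turning each cell into a parallelogram, gluing the parallelograms and uniformizing the result.
The glued object is a similarity surface, so it carries a flat connection with poles at the vertices.
If the piecewise constant forms approximate a given form $\mu$, their straightenings converge with no regularity assumption on $\mu$.
The connections involve two more derivatives, and it is less clear when they converge. Earlier work on this question and on neighbouring ones includes:
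\begin{itemize}
\item Cheeger, Müller and Schrader \cite{CMS}, on the curvature of piecewise flat approximations of a smooth Riemannian metric;
\item Chéritat \cite{C}, who used a similarity surface to straighten a form supported on one square;
\item Berchenko-Kogan and Gawlik \cite{BKG}, on finite element approximations of the Levi-Civita connection of a surface;
\item Chéritat and Tahar \cite{CT}, who introduced the scheme studied here. For $\mu$ of class $C^2$ with compact support, they proved that its parallel transport converges along $C^1$ paths, and they identified the limit.
\end{itemize}
The last result is our starting point, and we know of no later work that weakens its hypotheses.
We replace them by a necessary and sufficient condition: the limit curvature must be the divergence of a continuous vector field.
For one natural way of averaging $\mu$, this equivalence holds for every measurable form.
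For the plain average it holds above the Hölder exponent $1/3$, and that exponent is sharp.

The proof in \cite{CT} bounds each residue by $O(1/n^2)$, where $1/n$ is the mesh.
For a $C^1$ form the available bound is only $o(1/n)$, so cancellations between residues have to be used.
We obtain them from two facts.
The residues are exactly the mixed second differences of a function of $\mu$.
The function against which they are summed has bounded variation on the grid, by quasisymmetry alone.

Several ingredients are borrowed.
From \cite{CT} come the expression of the transport as a sum over the poles, the cut-off near the ends of the path, and the observation that vertical vectors stay parallel along a row of cells.
Divergences of continuous vector fields were characterized by De Pauw and Pfeffer \cite{DP}, following Bourgain and Brezis \cite{BB}. Our condition \eqref{E} is a discrete and uniform version of their notion of strong charge, and the shape of our limit is that of the representation theorem of \cite{DMP}.
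Defining the logarithm of the derivative of a quasiconformal map through a holomorphic motion is a known method, see \cite{Ha,AIPS}.

\loctitle{Content and structure of the article}

Section~\ref{sec:def} recalls the construction and defines tame paths. Section~\ref{sec:state} states the results.

Section~\ref{sec:weak} gives exact formulas for the approximating connections and deduces their weak convergence for every $\mu$.
Section~\ref{sec:crit} is the core of the article. It shows that convergence of the parallel transport is equivalent to an inequality on the residues, whatever the averaging method.
Section~\ref{sec:avg} translates this inequality into a condition on $\mu$, and Section~\ref{sec:lim} identifies the limit.
The two counterexamples are in the appendix.

\section{Definitions and basic properties}\label{sec:def}

Here we fix the notation, list the classical facts that will be used, and say what it means for the parallel transport to converge.

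\subsection{Setup}

A \emph{Beltrami form} is a function $\mu\in L^\infty(\C)$ with $\|\mu\|_\infty<1$.
Its \emph{straightening} $f$ is the quasiconformal homeomorphism of $\C$ that fixes $0$ and $1$ and satisfies $\bd f=\mu\,\de f$.
We write $z=x+iy$ in the source and $w$ in the range.
The map $T(t)=\tanh(t/2)$ sends the strip $|\Im t|<\pi/2$ conformally onto the unit disk, and we set
\[\ell=T^{-1}(\mu)=\log\frac{1+\mu}{1-\mu}.\]

Throughout, $h=1/n$.
The square grid with set of \emph{vertices} $V_n=h\Z+ih\Z$ has \emph{edges} and \emph{cells}.
The open strips between consecutive grid lines are its \emph{rows} and \emph{columns}.
A \emph{dual path} is an edge path in the grid formed by the centres of the cells.

An \emph{approximation} of $\mu$ is a sequence of forms $\mu_n$, constant on each cell and zero outside $[-n,n]^2$, such that $\mu_n\to\mu$ in $L^1_\loc$ and $\|\mu_n\|_\infty\le k$ for some $k\in(0,1)$.
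We denote by $f_n$ and $\ell_n$ the corresponding objects. Note that $\ell_n\to\ell$ in $L^p_\loc$ for all $p<\infty$.
Two approximations will matter. On each cell of $[-n,n]^2$:
\begin{itemize}
\item in the \emph{arithmetic} approximation, $\mu_n$ is the average of $\mu$;
\item in the \emph{logarithmic} approximation, $\ell_n$ is the average of $\ell$.
\end{itemize}
The first is the main scheme of \cite{CT}. The second is one of the variants allowed in \cite[\S15.1]{CT}.

\subsection{Quasiconformal maps}

We use the following standard facts \cite{AIM}.
Straightenings of forms bounded by $k$, and their inverses, are locally uniformly bounded, locally uniformly Hölder, and bounded in $W^{1,p}_\loc$ for some $p>2$.
Their Jacobians are positive almost everywhere, and the chain rule and change of variable formula hold for them.
They depend continuously on the form, so that $f_n\to f$ and $f_n^{-1}\to f^{-1}$ locally uniformly.
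The straightening of $\lambda\mu$ depends holomorphically on $\lambda$.
Finally they are \emph{quasisymmetric}: there is a homeomorphism $\eta$ of $[0,\infty)$, depending only on $k$, such that
\[|z'-z|\le t|z''-z|\implies |f_n(z')-f_n(z)|\le\eta(t)|f_n(z'')-f_n(z)|.\]
In particular, if $D$ is a disk or a cell with centre $z$, then
\begin{equation}\label{eq:round}
\operatorname{dist}(f_n(z),\de f_n(D))\asymp\diam f_n(D)\asymp(\Leb f_n(D))^{1/2}.
\end{equation}
Constants denoted $C$, or implied by $\asymp$, never depend on $n$.

\subsection{The connections}

Put $s_a=f_n(a)$ for $a\in V_n$.
The complement of these points is a similarity surface. Its charts are the injective holomorphic maps $\phi$ such that $\phi\circ f_n$ is locally $\R$-affine in each cell.
By \cite[\S3.3 and \S9]{CT}, its Christoffel symbol $\zeta_n=\phi''/\phi'$ is a finite sum
\[\zeta_n(w)=\sum_{a\in V_n}\frac{r_n(a)}{w-s_a}.\]
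Parallel transport along a path $\gamma$ is multiplication by $\exp(-\int_\gamma\zeta_n\,dw)$. Integrals of holomorphic forms make sense along any continuous path.

Let $c:[0,1]\to\C-V_n$ be continuous and let $\gamma=f_n\circ c$.
As in \cite[\S14.6]{CT}, we \emph{discard} a vertex $a$ if $s_a$ is at distance less than $e^{-n}$ from an end of $\gamma$. We set
\begin{equation}\label{eq:tau}
\tau_n(c)=\sum_a r_n(a)\Phi_n(a),\qquad
\Phi_n(a)=\begin{cases}0&\text{if $a$ is discarded,}\\ \int_\gamma\frac{dw}{w-s_a}&\text{otherwise.}\end{cases}
\end{equation}
For paths in a bounded set, Hölder continuity of $f_n^{-1}$ shows that a discarded vertex is at distance $o(h)$ from an end of $c$.
So for fixed $\delta>0$ and large $n$, nothing is discarded if the ends are at distance at least $\delta h$ from $V_n$.

\subsection{Tame paths}

Some restriction on paths is unavoidable, since a short path may turn arbitrarily often around a pole.

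\begin{definition}
A sequence of continuous paths $c_n:[0,1]\to\C-V_n$ is \emph{tame} if it converges uniformly and there is $M$ such that, for large $n$, the path $c_n$ can be cut into at most $Mn$ arcs with the following properties:
\begin{itemize}
\item each arc has diameter at most $Mh$;
\item for every $a\in V_n$, the increment of $\arg(f_n\circ c_n-s_a)$ along each arc is at most $M$ in absolute value.
\end{itemize}
We say that \emph{the parallel transport converges} if $\tau_n(c_n)$ has a limit in $\C$ for every tame sequence.
\end{definition}

The limit $c$ of a tame sequence is rectifiable, since the cut points define polygonal paths of length at most $M^2$ that tend to $c$.

A uniformly convergent sequence of paths of bounded length that stay at distance at least $\delta h$ from $V_n$ is tame.
Indeed, choose $t$ with $\eta(t)\le1/2$ and cut into arcs of length at most $t\delta h$. On the image of an arc starting at $z$ we then have $|w-f_n(z)|\le|s_a-f_n(z)|/2$ for all $a$.
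This applies in particular to dual paths.

Every rectifiable path $c$ is the limit of a tame sequence.
Cut $c$ into at most $n\len(c)+1$ arcs of length at most $h$, move each cut point to the centre of the half-open cell containing it, and join consecutive centres by at most two dual edges.
This gives a dual path $c^{[n]}$ within $Ch$ of $c$, of length at most $2\len(c)+2h$.
As a consequence, a tame sequence defined only for infinitely many $n$ can always be completed.

If the parallel transport converges, interlacing two sequences shows that $\lim\tau_n(c_n)$ depends only on $c=\lim c_n$. We denote it $\tau(c)$.
Using the paths $c^{[n]}$, one sees that $\tau$ does not depend on the parametrization, is additive under concatenation and changes sign under reversal.

\section{Statement}\label{sec:state}

In this section $\mu$ is an arbitrary Beltrami form unless stated otherwise. Nothing is assumed about its support.
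Let $\theta_n=f_n^*(\zeta_n\,dw)$ be the connection form read in the source.

\begin{theorem}[Weak limit]\label{thm:weak}
There are functions $u,v$, depending only on $\mu$ and belonging to $L^p_\loc$ for all $p<\infty$, with
\[e^u=\de_xf,\qquad ie^v=\de_yf,\qquad u-v=\ell,\]
such that for every approximation the forms $\theta_n$ converge in the sense of distributions to
\[\theta=-\de_xv\,dx-\de_yu\,dy.\]
In particular $d\theta=-\de_x\de_y\ell\;dx\wedge dy$.
\end{theorem}

The parallel transport is governed by the following condition:
\begin{equation}\tag{D}\label{D}
\de_x\de_y\ell=\de_xP_1+\de_yP_2\quad\text{for some continuous functions }P_1,P_2:\C\to\C.
\end{equation}
Equivalently, $d\theta=d\omega$ for a continuous $1$-form $\omega$, namely $P_2\,dx-P_1\,dy$.
It holds for instance if $\de_y\ell$ is continuous, or if $\ell$ is the sum of a measurable function of $x$ and a measurable function of $y$.

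\begin{theorem}[Convergence of the parallel transport]\label{thm:main}\leavevmode
\begin{enumerate}
\item If the parallel transport converges for some approximation of $\mu$, then \eqref{D} holds.
\item For the logarithmic approximation, the parallel transport converges if and only if \eqref{D} holds.
\item Assume that $|\mu(z)-\mu(z')|=o(|z-z'|^{1/3})$ as $|z-z'|\to0$, uniformly on compact sets. Then the same equivalence holds for the arithmetic approximation.
\end{enumerate}
\end{theorem}

The paths of \cite{CT} are given in the range.
Call \emph{regular} a sequence of piecewise $C^1$ paths $\gamma_n:[0,1]\to\C-f_n(V_n)$ such that $\gamma_n\to\gamma$ and $\gamma_n'\to\gamma'$ uniformly, where $\gamma$ is $C^1$ and $\gamma'$ does not vanish.

\begin{theorem}[The limit]\label{thm:lim}
Assume that the parallel transport converges for a given approximation.
\begin{enumerate}
\item The map $f$ is locally bi-Lipschitz. If $(\gamma_n)$ is regular, then $(f_n^{-1}\circ\gamma_n)$ is tame.
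\item Let $\omega$ be a continuous $1$-form with $d\omega=d\theta$. Then $\theta=\omega+dg$ for a continuous function $g$, and for every rectifiable path $c$,
\[\tau(c)=\int_c\omega+g(c(1))-g(c(0)).\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:C1}
Let $\mu$ be a $C^1$ Beltrami form. Then $v$ is continuous. For the arithmetic and logarithmic approximations, and for every regular sequence $\gamma_n\to\gamma$,
\[\tau_n(f_n^{-1}\circ\gamma_n)\longrightarrow v(c(0))-v(c(1))-\int_c\de_y\ell\,dy,\qquad c=f^{-1}\circ\gamma.\]
\end{corollary}
\begin{proof}
We have $\theta=\omega-dv$ with $\omega=-\de_y\ell\,dy$ continuous. Apply Theorems~\ref{thm:main} and~\ref{thm:lim}, noting that $g+v$ is constant.
\end{proof}

If $\mu$ is $C^2$, then $f$ is a $C^2$ diffeomorphism and $\theta=f^*(\zeta\,dw)$ with $\zeta\circ f=-f_{xy}/(f_xf_y)$.
The limit above is then $\int_\gamma\zeta\,dw$. For compactly supported $\mu$ this is the result of \cite[\S14.6 and \S14.7]{CT}.

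\begin{theorem}[Sharpness]\label{thm:sharp}
In each of the following cases there are a compactly supported Beltrami form $\mu$ and a regular sequence of straight segments $\gamma_n$ such that $\tau_n(f_n^{-1}\circ\gamma_n)$ has no limit:
\begin{enumerate}
\item $\mu$ is Lipschitz, and the approximation is either arithmetic or logarithmic;
\item $\mu$ is Hölder of exponent $1/3$ and satisfies \eqref{D}, and the approximation is arithmetic.
\end{enumerate}
\end{theorem}

\begin{remark}
The necessity of \eqref{D} is proved with loops that shrink to a point. We do not claim that \eqref{D} follows from convergence along regular sequences alone.
For the arithmetic approximation of a form that is too rough for Theorem~\ref{thm:main}(3), the exact criterion that we obtain is Proposition~\ref{prop:crit}, which involves the grid.
\end{remark}

\section{A limit for every Beltrami form}\label{sec:weak}

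We express $\theta_n$ through logarithms of the partial derivatives of $f_n$, and we show that these logarithms converge. This proves Theorem~\ref{thm:weak}.

\subsection{Exact formulas}\label{sub:exact}

For $|\lambda|<1/k$, let $f_n^\lambda$ and $\ell_n^\lambda$ be associated to $\lambda\mu_n$.
On a given row, $\ell_n^\lambda$ depends only on $x$, and $\Re e^{\ell_n^\lambda}>0$. Hence
\[A^\lambda(x+iy)=iy+\int_0^xe^{\ell_n^\lambda(t)}\,dt\]
is a piecewise affine embedding of the row, with Beltrami form $\lambda\mu_n$.
Therefore $f_n^\lambda=H^\lambda\circ A^\lambda$, where $H^\lambda$ is univalent and depends continuously on $\lambda$.
The function
\[-i\,\de_yf_n^\lambda(z)=(H^\lambda)'(A^\lambda(z))\]
is continuous in $(\lambda,z)$, does not vanish, and equals $1$ for $\lambda=0$.
It is holomorphic in $\lambda$, because the vertical difference quotients of $f_n^\lambda$ are, and they converge locally uniformly in $\lambda$ by Cauchy's estimates for $H^\lambda$.
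Let $v_n^\lambda$ be its continuous logarithm with $v_n^0=0$.

In the same way we define $u_n^\lambda=\log\de_xf_n^\lambda$ on each column.
Inside a cell, $u_n^\lambda-v_n^\lambda-\ell_n^\lambda$ belongs to $2\pi i\Z$, so it vanishes by continuity in $\lambda$.
Dropping the exponent when $\lambda=1$, we get $u_n-v_n=\ell_n$.

The map $\phi=H^{-1}$ is a similarity chart and $\phi'\circ f_n=e^{-v_n}$. The same holds on columns, so
\begin{equation}\label{eq:rows}
\theta_n=-dv_n\ \text{on each row},\qquad\theta_n=-du_n\ \text{on each column}.
\end{equation}
Integrate $\theta_n$ around the dual square surrounding a vertex $a$. Naming the four adjacent cells by compass directions, we find
\begin{equation}\label{eq:res}
2\pi i\,r_n(a)=\ell_n^{NW}+\ell_n^{SE}-\ell_n^{NE}-\ell_n^{SW}.
\end{equation}
Thus, in the sense of distributions,
\begin{equation}\label{eq:m}
m_n:=\sum_ar_n(a)\delta_a=-\frac{\de_x\de_y\ell_n}{2\pi i}\ \longrightarrow\ m:=-\frac{\de_x\de_y\ell}{2\pi i}.
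\end{equation}

The form $\theta_n$ is locally integrable. Indeed, for a disk $B$ we have $\int_B|\theta_n|\le C\int_{f_n(B)}|\zeta_n||Df_n^{-1}|$, and $\zeta_n\in L^q_\loc$ for all $q<2$.

\subsection{Taking the limit}

\begin{lemma}\label{lem:logs}
We have $f_n\to f$ in $W^{1,2}_\loc$. The sequences $u_n$ and $v_n$ converge in $L^p_\loc$ for all $p<\infty$.
\end{lemma}
\begin{proof}
For a test function $\psi$, put $\xi=\psi(f_n-f)$. Then
\[\bd\xi-\mu_n\de\xi=\psi(\mu_n-\mu)\de f+(f_n-f)(\bd\psi-\mu_n\de\psi),\]
which tends to $0$ in $L^2$. Since $\|\bd\xi\|_2=\|\de\xi\|_2$ and $|\mu_n|\le k$, the first claim follows. It applies to $f_n^\lambda$ as well.

Fix a disk $B$ and radii $1<\rho_1<\rho_2<1/k$.
For almost every $z$, the harmonic function $\lambda\mapsto\Re v_n^\lambda(z)=\log|\de_yf_n^\lambda(z)|$ has mean zero on the circle $|\lambda|=\rho_2$. The mean of its absolute value is thus twice the mean of its positive part.
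Schwarz's integral formula gives
\[\sup_{|\lambda|\le\rho_1}|v_n^\lambda(z)|\le C\int_{|\lambda|=\rho_2}\log^+|\de_yf_n^\lambda(z)|\,|d\lambda|.\]
As $(\log^+t)^p\le C_pt^2$, the functions $v_n^\lambda$ are bounded in every $L^p(B)$, uniformly in $n$ and in $|\lambda|\le\rho_1$.
For each such $\lambda$, the first claim shows that $\Re v_n^\lambda$ converges in measure on $B$, the limit map having a non-zero Jacobian almost everywhere.
Hence it converges in every $L^p(B)$.
By Schwarz's formula again,
\[\|v_n-v_{n'}\|_{L^p(B)}\le C\int_{|\lambda|=\rho_1}\|\Re v_n^\lambda-\Re v_{n'}^\lambda\|_{L^p(B)}\,|d\lambda|,\]
and this tends to $0$ by dominated convergence. Finally $u_n=v_n+\ell_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $u$ and $v$ be the limits. They satisfy the three identities by Lemma~\ref{lem:logs}. Interlacing two approximations shows that they depend only on $\mu$.
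The function $v_n$ is continuous and piecewise $C^1$ on almost every horizontal line, and so is $u_n$ on almost every vertical line.
By \eqref{eq:rows} and Fubini's theorem,
\begin{equation}\label{eq:thetan}
\theta_n=-\de_xv_n\,dx-\de_yu_n\,dy
\end{equation}
holds in the sense of distributions, and we pass to the limit.
\end{proof}

\subsection{The influence of distant poles}

The next lemma is the reason why no assumption on the support is needed.

\begin{lemma}\label{lem:far}
Let $\chi$ be a test function equal to $1$ on an open disk $B$. Then
\[Z_n(w)=\sum_a(1-\chi(a))\frac{r_n(a)}{w-s_a}\]
converges uniformly on compact subsets of $f(B)$.
\end{lemma}
\begin{proof}
The function $\tilde\chi=\chi\circ f_n^{-1}$ has compact support and belongs to $W^{1,p}$ for some $p>2$. So the Cauchy--Pompeiu formula
$\tilde\chi(w)=\frac1\pi\int\frac{\bd\tilde\chi(s)}{w-s}\,d\Leb(s)$ holds at every point.
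Let $w\in f_n(B)$. From
\[\frac1{(w-s)(s-s_a)}=\frac1{w-s_a}\Big(\frac1{w-s}-\frac1{s_a-s}\Big)\]
we get, first when $w$ is not one of the $s_a$ and then by continuity,
\[Z_n(w)=\frac1\pi\int\frac{\zeta_n(s)\bd\tilde\chi(s)}{w-s}\,d\Leb(s)=\frac1{2\pi i}\int K_n\,d\chi\wedge\theta_n,\qquad K_n=\frac1{w-f_n}.\]
We insert \eqref{eq:thetan} and integrate by parts on horizontal and vertical lines:
\[Z_n(w)=\frac1{2\pi i}\iint\big(u_n\,\de_y(K_n\de_x\chi)-v_n\,\de_x(K_n\de_y\chi)\big)\,dx\,dy.\]
The support of $d\chi$ is disjoint from $B$. By Lemma~\ref{lem:logs}, on this support $u_n$, $v_n$, $K_n$ and $\nabla K_n$ converge in $L^2$, uniformly for $w$ in a compact subset of $f(B)$.
\end{proof}

\section{A criterion in terms of the residues}\label{sec:crit}

In this section the approximation is arbitrary. We characterize the convergence of the parallel transport by an inequality on the measures $m_n$.

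For a finitely supported function $\Psi:V_n\to\C$, let
\[\|\Psi\|=h^2\sum_a|\Psi(a)|,\qquad\Var\Psi=h\sum_{\text{edges }[a,b]}|\Psi(b)-\Psi(a)|.\]
Let $I\Psi$ be the continuous extension of $\Psi$ that is a linear combination of $1,x,y,xy$ on each cell.
Working cell by cell, we have $\|\Psi\|\asymp\|I\Psi\|_{L^1}$ and $\Var\Psi\asymp\|\nabla I\Psi\|_{L^1}$.

\begin{proposition}\label{prop:crit}
The parallel transport converges if and only if for all $R,\eps>0$ there is $C_{R,\eps}$ such that, for $n$ large enough and all $\Psi:V_n\to\C$ supported in $B(0,R)$,
\begin{equation}\tag{E}\label{E}
|m_n(\Psi)|\le\eps\Var\Psi+C_{R,\eps}\|\Psi\|.
\end{equation}
\end{proposition}

\subsection{Two lemmas}

Let $\sigma_t$, $t>0$, be a standard radial mollifier.

\begin{lemma}\label{lem:pass}
Assume \eqref{E}. Let $\Psi_n:V_n\to\C$ be supported in a fixed disk, with $\Var\Psi_n$ bounded and $I\Psi_n\to\Psi$ almost everywhere. Then the following limits exist and are equal:
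\[\lim_{n\to\infty}m_n(\Psi_n)=\lim_{t\to0}m(\Psi*\sigma_t).\]
\end{lemma}
\begin{proof}
By the theorems of Poincaré and Rellich, $I\Psi_n\to\Psi$ in $L^1$ and $\Psi$ has bounded variation.
So the gradient of $\psi=\Psi*\sigma_t$ is bounded in $L^1$ independently of $t$.
As $n\to\infty$ we have $m_n(\psi)\to m(\psi)$ and $\Var(\psi|_{V_n})\to\|\de_x\psi\|_1+\|\de_y\psi\|_1$.
Applying \eqref{E} to $\Psi_n-\psi|_{V_n}$ gives, for $t\le1$,
\[\limsup_n|m_n(\Psi_n)-m(\Psi*\sigma_t)|\le C\eps+C_\eps\|\Psi-\Psi*\sigma_t\|_1,\]
where $C$ is independent of $\eps$ and $t$, and $C_\eps$ is independent of $t$.
The left side therefore tends to $0$ with $t$. So $m_n(\Psi_n)$ is a Cauchy sequence, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:var}
Let $(c_n)$ be tame and let $\Phi_n$ be given by \eqref{eq:tau} for the path $c_n$. For every $R$, the sum
\[h\sum_{[a,b]\subset B(0,R)}|\Phi_n(b)-\Phi_n(a)|\]
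is bounded independently of $n$.
\end{lemma}
\begin{proof}
We may assume that $n$ is large and that $B(0,R)$ contains the paths. Let $\gamma_n=f_n\circ c_n$, and choose $A\ge2$ with $\eta(1/A)<1/2$.

\emph{Edges near the ends.}
For $a\in B(0,R)$ we have $|\Im\Phi_n(a)|\le M^2n$ by tameness, and $|\Re\Phi_n(a)|\le n+C$ because of the cut-off $e^{-n}$.
The number of edges having a vertex within $Ah$ of an end of $c_n$ is bounded, so their contribution is bounded.
From now on we consider only the other edges. None of their vertices is discarded.

For such an edge $e=[a,b]$, let $d_e=|s_b-s_a|$ and $D_e=\overline B(s_a,2d_e)$. By the choice of $A$, we have $f_n^{-1}(D_e)\subset B(a,Ah)$.
Let $G_e(w)$ be the principal value of $\log\frac{w-s_b}{w-s_a}$.
Outside $D_e$ it is holomorphic and $|G_e(w)|\le2d_e/|w-s_a|$.

Consider one of the arcs into which $\gamma_n$ is cut.
The integral of $d\log\frac{w-s_b}{w-s_a}$ along it differs from the increment of $G_e$ by at most $2M+2\pi$, and the two are equal if the arc avoids $D_e$.
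If $N_e$ arcs meet $D_e$, it follows that
\[|\Phi_n(b)-\Phi_n(a)|\le(2M+2\pi)N_e+\frac{2d_e}{|\gamma_n(0)-s_a|}+\frac{2d_e}{|\gamma_n(1)-s_a|}.\]

\emph{The first term.}
An arc of $c_n$ has diameter at most $Mh$, so it meets a bounded number of the disks $B(a,Ah)$.
There are at most $Mn$ arcs. Hence $h\sum_eN_e\le C$.

\emph{The other two terms.}
Let $z_0$ be an end of $c_n$ and $w_0=f_n(z_0)$.
Group the edges according to the condition $\rho\le|a-z_0|<2\rho$, where $\rho=2^jh\le2R$ and $j\ge1$.
A group has at most $C\rho^2/h^2$ edges, each of which is a side of a cell contained in $B(z_0,4\rho)$.
By \eqref{eq:round} and quasisymmetry, within a group we have
\[\sum_ed_e^2\le C\Leb f_n(B(z_0,4\rho))\le C\min_e|w_0-s_a|^2.\]
The Cauchy--Schwarz inequality gives $h\sum_ed_e/|w_0-s_a|\le C\rho$ for this group.
The values of $\rho$ add up to at most $4R$.
\end{proof}

\subsection{The inequality is sufficient}

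Assume \eqref{E} and let $c_n\to c$ be tame.
Choose an open disk $B$ containing $c$, and $\chi$ as in Lemma~\ref{lem:far}.
For large $n$ the discarded vertices are in $B$, so
\[\tau_n(c_n)=m_n(\chi\Phi_n)+\int_{f_n\circ c_n}Z_n\,dw.\]
The domain $f(B)$ is simply connected, and normalized primitives of $Z_n$ converge locally uniformly on it by Lemma~\ref{lem:far}.
So the last integral converges, and its limit is $0$ if $c$ is closed.

The image of $c$ has measure zero. Locally uniformly on its complement,
\[I\Phi_n(z)\longrightarrow\Phi(z)=\int_{f\circ c}\frac{dw}{w-f(z)}.\]
In particular $\Phi_n$ is uniformly bounded near the support of $d\chi$. With Lemma~\ref{lem:var}, this shows that $\Var(\chi\Phi_n)$ is bounded.
By Lemma~\ref{lem:pass}, $m_n(\chi\Phi_n)$ converges, and so does $\tau_n(c_n)$.

If $c$ is closed, then $\chi\Phi=2\pi i\Ind_c$, where $\Ind_c$ is the winding number. We record that in this case
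\begin{equation}\label{eq:closed}
\tau(c)=\lim_{t\to0}2\pi i\,m(\Ind_c*\sigma_t).
\end{equation}

\subsection{The inequality is necessary}

Assume that the parallel transport converges, and fix $R,\eps>0$.

\emph{Claim:} there is $\delta>0$ such that, for large $n$, every closed dual path $\Gamma\subset B(0,R+1)$ of diameter at most $\delta$ satisfies $|\tau_n(\Gamma)|\le\eps\len\Gamma$.

Otherwise there are closed dual paths $\Gamma_n$, for infinitely many $n$, whose diameters tend to $0$ and for which $|\tau_n(\Gamma_n)|>\eps\len\Gamma_n$.
If $\len\Gamma_n>1$, cut $\Gamma_n$ into dual paths with lengths in $[1/3,1]$, and join each cut point to the base point by a shortest dual path.
This writes $\Gamma_n$ as a sum of loops. For large $n$, each loop is at most twice as long as the piece it comes from.
Replacing $\Gamma_n$ by one of these loops, we may assume in all cases that
\[\len\Gamma_n\le2\quad\text{and}\quad|\tau_n(\Gamma_n)|>\tfrac\eps2\len\Gamma_n.\]
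Running through the loop several times, we may also assume that $\len\Gamma_n\ge1$.
The diameters still tend to $0$, so a subsequence converges to a constant path.
This subsequence is tame and satisfies $|\tau_n(\Gamma_n)|>\eps/2$, whereas $\tau$ vanishes on constant paths. This proves the claim.

Let $S\subset V_n\cap B(0,R)$ have diameter at most $\delta/2$.
The oriented boundary of the union of the squares of side $h$ centred on $S$ is a sum of closed dual paths, of total length $\Var\mathbf 1_S$.
The claim and the residue theorem give $2\pi|m_n(\mathbf 1_S)|\le\eps\Var\mathbf 1_S$ for large $n$.
For $\Psi\ge0$ we have
\[\Psi=\int_0^\infty\mathbf 1_{\{\Psi>t\}}\,dt,\qquad\Var\Psi=\int_0^\infty\Var\mathbf 1_{\{\Psi>t\}}\,dt.\]
Splitting a complex function into four non-negative parts, we obtain $|m_n(\Psi)|\le\eps\Var\Psi$ for every $\Psi$ supported in such a set $S$.

Finally, take a partition of unity $(\chi_j)$ with bounded overlap, supports of diameter at most $\delta/2$, and Lipschitz constants at most $C/\delta$.
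For any $\Psi$ supported in $B(0,R)$,
\[|m_n(\Psi)|\le\eps\sum_j\Var(\chi_j\Psi)\le\eps\Var\Psi+\frac{C\eps}\delta\|\Psi\|.\]
This completes the proof of Proposition~\ref{prop:crit}.\qed

\section{The role of the averaging method}\label{sec:avg}

We now prove Theorem~\ref{thm:main} by comparing conditions \eqref{D} and \eqref{E}.

\subsection{Any approximation}

We use the theorem of De Pauw and Pfeffer \cite{DP}: \emph{a distribution $F$ on $\R^2$ is the divergence of a continuous vector field if and only if $F(\psi_j)\to0$ for every sequence of test functions supported in a fixed compact set with $\|\psi_j\|_1\to0$ and $\sup_j\|\nabla\psi_j\|_1<\infty$.}

If the parallel transport converges, then \eqref{E} holds.
Apply it to the restriction of a test function $\psi$ supported in $B(0,R)$, and let $n\to\infty$. By \eqref{eq:m},
\[|m(\psi)|\le2\eps\|\nabla\psi\|_1+C_{R,\eps}\|\psi\|_1.\]
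Since $\eps$ is arbitrary, the theorem applies to the real and imaginary parts of $m$. This gives \eqref{D} and proves point~(1).

\subsection{The logarithmic approximation}

For a rectangle $Q$ with sides parallel to the axes, let $\square_Q\Psi$ be the sum of the values of $\Psi$ at the NE and SW corners, minus the sum at the other two.
The distribution $\de_x\de_yI\Psi$ is the function equal to $h^{-2}\square_Q\Psi$ on each cell $Q$. It has no singular part because $\de_yI\Psi$ is continuous across vertical edges.
For any approximation, \eqref{eq:res} gives
\begin{equation}\label{eq:dual}
-2\pi i\,m_n(\Psi)=\sum_Q\ell_n(Q)\,\square_Q\Psi.
\end{equation}
Assume \eqref{D}, and let $\Psi$ be supported in $B(0,R)$ with $n>R+1$.
For the logarithmic approximation, the right side of \eqref{eq:dual} is
\[\int\ell\,\de_x\de_yI\Psi=-\int P\cdot\nabla I\Psi,\qquad P=(P_1,P_2),\]
as one sees by mollifying $I\Psi$.
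Choose a smooth field $\tilde P$ with compact support that is within $\eps$ of $P$ on $B(0,R+2)$.
The last integral is then at most $\eps\|\nabla I\Psi\|_1+\|\operatorname{div}\tilde P\|_\infty\|I\Psi\|_1$ in modulus.
This gives \eqref{E} and proves point~(2).

\subsection{The arithmetic approximation}

On a cell $Q$, write $\bar\ell_Q=\avg\ell$ and $\xi=\ell-\bar\ell_Q$.
We now have $\ell_n(Q)=T^{-1}(\avg T(\bar\ell_Q+\xi))$.
Since $\avg\xi=0$ and $T''=-TT'$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\ell_n(Q)=\bar\ell_Q-\frac{T(\bar\ell_Q)}2\avg(\xi^2)+\frac{T'''(\bar\ell_Q)}{6T'(\bar\ell_Q)}\avg(\xi^3)+O\big(\sup_Q|\xi|^4\big).
\end{equation}
Assume \eqref{D} and the hypothesis of point~(3). The estimates below are uniform on bounded sets.
The oscillation of $\ell$ on a pair of adjacent cells is $o(h^{1/3})$.
For a rectangle $S$ with sides at most $2h$, Stokes' formula, justified by mollification, gives
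\begin{equation}\label{eq:mixed}
|\square_S\ell|=\Big|\int_{\de S}\omega\Big|=o(h),
\end{equation}
because $\omega$ is continuous and constant forms have integral zero.

Let $(s,t)\in[0,1]^2$ be the rescaled coordinates on $Q$.
Let $\alpha_Q(s)$ be the average of $\xi$ over $t$, and $\beta_Q(t)$ its average over $s$. Both have mean zero and are $o(h^{1/3})$.
The function $\xi-\alpha_Q-\beta_Q$ is an average of quantities $\pm\square_S\ell$, so it is $o(h)$ by \eqref{eq:mixed}.
As $\avg(\alpha_Q\beta_Q)=0$, formula \eqref{eq:taylor} becomes
\[\ell_n(Q)=\bar\ell_Q+X_Q+Y_Q+o(h),\]
where
\[X_Q=-\tfrac12T(\bar\ell_Q)\avg(\alpha_Q^2),\qquad Y_Q=-\tfrac12T(\bar\ell_Q)\avg(\beta_Q^2).\]

Let $Q'$ be the cell above $Q$. Then $\alpha_{Q'}-\alpha_Q$ is also an average of quantities $\pm\square_S\ell$, so it is $o(h)$. Therefore
\[X_{Q'}-X_Q=o(h^{1/3})\,o(h^{2/3})+o(h)=o(h).\]
Now $\square_Q\Psi$ is the increment of $\Psi$ along the top edge of $Q$ minus its increment along the bottom edge.
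Summing by parts in each column gives
\[\Big|\sum_QX_Q\,\square_Q\Psi\Big|\le o(h)\cdot h^{-1}\Var\Psi.\]
The term $Y_Q$ is handled in the same way using rows, and the remainder $o(h)$ satisfies the same bound directly.
By \eqref{eq:dual}, the values of $m_n(\Psi)$ for the two approximations differ by $o(1)\Var\Psi$.
So \eqref{E} passes from the logarithmic approximation to the arithmetic one. This proves point~(3).\qed

\section{Identifying the limit}\label{sec:lim}

In this section we assume that the parallel transport converges, and we prove Theorem~\ref{thm:lim}. We first note that the convergence is automatically uniform.

\begin{lemma}\label{lem:unif}
If $c_j\to c$ uniformly with bounded lengths, then $\tau(c_j)\to\tau(c)$.
Given $L,\delta>0$, consider the paths $c$ in $B(0,L)$, of length at most $L$, that stay at distance at least $\delta h$ from $V_n$. On these paths $\tau$ is bounded and $\sup|\tau_n(c)-\tau(c)|\to0$.
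\end{lemma}
\begin{proof}
Choose an increasing sequence $n_j$ with $|\tau_{n_j}(c_j^{[n_j]})-\tau(c_j)|<1/j$.
The paths $c_j^{[n_j]}$ form a tame sequence with limit $c$, which gives the first claim.
By the Arzelà--Ascoli theorem, any sequence of paths as in the second claim, parametrized at constant speed, has a uniformly convergent subsequence. If $n\to\infty$ along it, this subsequence is tame.
The second claim then follows from the first by contradiction.
\end{proof}

\subsection{Regular sequences are tame}

We work in a fixed large square containing $[0,1]^2$.
Join two centres of cells $z_0$ and $z$ by a horizontal segment $[z_0,z_1]$ followed by a vertical segment $[z_1,z]$.
By \eqref{eq:rows}, the value of $\tau_n$ on this path is
\[v_n(z_0)-v_n(z)+\ell_n(z_1)-\ell_n(z).\]
By Lemma~\ref{lem:unif}, $|v_n(z)-v_n(z_0)|\le C$ for large $n$.

On the cell $Q$ of centre $z$ we have $f_n=H\circ A$ as in Section~\ref{sub:exact}, with $H'(A(z))=e^{v_n(z)}$.
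Koebe's theorem and \eqref{eq:round} give
\[\Leb f_n(Q)\asymp h^2|e^{v_n(z)}|^2\asymp h^2|e^{v_n(z_0)}|^2.\]
Summing over the cells of $[0,1]^2$ shows that $|e^{v_n(z_0)}|\asymp1$. So $\Leb f_n(Q)\asymp h^2$ on bounded sets.
Counting cells and using quasisymmetry, we find that on bounded sets, for $|z-z'|\ge h$,
\begin{equation}\label{eq:bilip}
|f_n(z)-f_n(z')|^2\asymp\Leb f_n\big(B(z,2|z-z'|)\big)\asymp|z-z'|^2.
\end{equation}
In the limit, $f$ is locally bi-Lipschitz.

Let $(\gamma_n)$ be regular. Then $f_n^{-1}\circ\gamma_n$ converges uniformly.
Cut $[0,1]$ into $n$ equal intervals.
The corresponding arcs of $\gamma_n$ have diameter $O(h)$, and so do their preimages, by \eqref{eq:bilip}.
For large $n$, on each arc the derivative $\gamma_n'$ makes an angle less than $\pi/4$ with some fixed direction.
The arc meets each line perpendicular to this direction at most once. So for each $a$ it avoids a half-line issued from $s_a$, and the increment of $\arg(\gamma_n-s_a)$ is at most $2\pi$ in absolute value.
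This proves point~(1).

\subsection{The formula for the limit}

We have $d\omega=2\pi i\,m\,dx\wedge dy$. For a closed polygonal path $c$, formula \eqref{eq:closed} and Green's formula give
\[\tau(c)=\lim_{t\to0}\int\Ind_c\,d(\omega*\sigma_t)=\lim_{t\to0}\int_c\omega*\sigma_t=\int_c\omega.\]
Put $g(z)=\tau([0,z])-\int_{[0,z]}\omega$. This function is continuous by Lemma~\ref{lem:unif}.
The formula of point~(2) holds for polygonal paths by additivity. It extends to rectifiable paths by taking inscribed polygons and using Lemma~\ref{lem:unif}.

It remains to check that $\theta=\omega+dg$.
Let $S=[x+iy,x'+iy]$, with $(x,x',y)$ in a bounded set.
By \eqref{eq:rows} and Lemma~\ref{lem:unif},
\[v_n(x+iy)-v_n(x'+iy)-\tau(S)\longrightarrow0\]
uniformly on the set where $\operatorname{dist}(y,h\Z)\ge\delta h$.
The complement of this set has measure $O(\delta)$ and $\delta$ is arbitrary, so the convergence holds in measure.
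Thus, for almost every $(x,x',y)$,
\[v(x+iy)-v(x'+iy)=\int_S\omega+g(x'+iy)-g(x+iy).\]
Differentiating in $x'$ shows that $\theta$ and $\omega+dg$ have the same coefficient of $dx$.
Vertical segments and the function $u$ give the coefficient of $dy$.\qed

\section{Appendix}

This appendix contains the two counterexamples of Theorem~\ref{thm:sharp}. Both rely on a symmetry that aligns the poles coming from the diagonal.

\subsection{Aligned poles}

\begin{lemma}\label{lem:sym}
Assume that $\ell$ is purely imaginary and symmetric in $x$ and $y$. For the arithmetic or the logarithmic approximation, let
\[\Sigma_n=2\pi i\sum_{j=1}^nr_n(jh(1+i)).\]
If $\Sigma_n$ does not tend to $0$, there is a regular sequence of segments $\gamma_n$ such that $\tau_n(f_n^{-1}\circ\gamma_n)$ has no limit.
\end{lemma}
\begin{proof}
The form $\mu_n$ is also purely imaginary and symmetric.
The map $z\mapsto\overline{f_n(i\bar z)}$ has Beltrami form $-\overline{\mu_n(i\bar z)}=\mu_n(z)$ and fixes $0$, so it is a constant multiple of $f_n$.
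Hence $f_n$ sends the diagonal $z=i\bar z$ into a straight line.
The image of $(1+i)[h/2,1+h/2]$ is therefore a segment. It tends to $[0,f(1+i)]$, and the points of $f_n(V_n)$ that it contains are those appearing in $\Sigma_n$.

Shift this segment slightly to either side and parametrize linearly. We obtain two regular sequences $\gamma_n^\pm$ with the same limit.
If the shifts are small enough, then for large $n$ nothing is discarded, and the residue theorem gives
\[\int_{\gamma_n^-}\zeta_n\,dw-\int_{\gamma_n^+}\zeta_n\,dw=\Sigma_n+o(1).\]
Either one of these two sequences of integrals diverges, or they have different limits. In the second case we interlace $\gamma_n^+$ and $\gamma_n^-$.
\end{proof}

Below, $\chi:\R\to[0,1]$ is smooth, supported in $[-1,2]$ and equal to $1$ near $[0,1]$.

\subsection{A Lipschitz counterexample}

Let
\[\ell=\tfrac i4\,\chi(x)\chi(y)\,|x-y|.\]
Around a vertex appearing in $\Sigma_n$, the average of $\ell$ is $ih/12$ on the two diagonal cells and $ih/4$ on the other two.
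By \eqref{eq:taylor}, the arithmetic approximation changes these values by $O(h^2)$.
In both cases \eqref{eq:res} gives $\Sigma_n\to i/3$, and Lemma~\ref{lem:sym} proves point~(1).

\subsection{A counterexample at exponent one third}

Let $p(x)=\max(\sin\pi x,0)$ and $n_j=2^{3j^2}$. Set
\[q(x)=\sum_{j\ge2}n_j^{-1/3}p(n_jx),\qquad\ell=i\,\chi(x)\chi(y)\big(q(x)+q(y)\big).\]
Then $0\le q\le1/8$ and
\[|q(x)-q(x')|\le\sum_jn_j^{-1/3}\min(1,\pi n_j|x-x'|)\le C|x-x'|^{1/3}.\]
So $\mu=T(\ell)$ is a compactly supported Beltrami form, Hölder of exponent $1/3$.
It satisfies \eqref{D} with $P_1=i\chi(x)q(x)\chi'(y)$ and $P_2=i\chi'(x)\chi(y)q(y)$.

Take the arithmetic approximation with $n=n_j$, and a vertex $a=x_0(1+i)$ appearing in $\Sigma_n$.
For a cell adjacent to $a$, let $\bar q_1$ and $W_1$ be the mean and the variance of $q$ on its projection to the $x$-axis. Define $\bar q_2$ and $W_2$ likewise for the $y$-axis.
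In \eqref{eq:taylor} we have
\[\bar\ell_Q=i(\bar q_1+\bar q_2)=\ell(a)+O(h^{1/3}),\qquad\avg(\xi^2)=-(W_1+W_2)=O(h^{2/3}).\]
Moreover $\avg(\xi^3)$ is $O(h)$, and it is the sum of a term depending only on the column and a term depending only on the row.
Expand the coefficients of \eqref{eq:taylor} at $\ell(a)$. Up to terms depending only on the column or only on the row, we find
\[\ell_n(Q)=\tfrac i2\,T'(\ell(a))\,(\bar q_1W_2+\bar q_2W_1)+O(h^{4/3}).\]
The omitted terms cancel in \eqref{eq:res}, so
\[2\pi i\,r_n(a)=-i\,T'(\ell(a))\,\Delta\bar q\,\Delta W+O(h^{4/3}),\]
where $\Delta$ denotes the value on $[x_0,x_0+h]$ minus the value on $[x_0-h,x_0]$.

On these two intervals, the terms of $q$ of index less than $j$ oscillate by $o(h^{1/3})$ in total, and those of index greater than $j$ add up to $o(h^{1/3})$.
So $q(x)$ equals a constant plus $h^{1/3}(p(x/h)+o(1))$, uniformly in $a$.
The function $p(x/h)$ vanishes on one of the two intervals and is an arch of sine on the other. Therefore
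\[\Delta\bar q\,\Delta W=(\kappa+o(1))\,h,\qquad\kappa=\frac2\pi\Big(\frac12-\frac4{\pi^2}\Big)>0,\]
whichever interval carries the arch.
Since $\ell(a)$ is purely imaginary, $T'(\ell(a))$ is real and at least $1/2$.
Summing over the $n$ vertices gives $\limsup_j\Im\Sigma_{n_j}\le-\kappa/2$, and Lemma~\ref{lem:sym} proves point~(2).\qed

\begin{remark}
In this example $d\theta$ vanishes near the unit square, and the parallel transport of the logarithmic approximation converges by Theorem~\ref{thm:main}. The holonomy found along the diagonal is created entirely by the averaging method.
\end{remark}

\end{document}
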